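\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Gaussian Rate-Distortion-Perception Bounds and a Short Proof of Their Nontightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Xie, Li, Chen, Yu, and Zhang that their lower and upper bounds on the quadratic Gaussian distortion-rate-perception function with limited common randomness are not tight once the perception constraint is removed. For the lower bound, one estimate on a characteristic function replaces the original weak convergence argument and yields an explicit gap. For the upper bound, a direct calculation with a binary quantizer replaces the appeal to low-resolution quantization theory. In addition, the upper bound is shown to be loose at every positive finite rate, whereas the original theorem covers only low rates.
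\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ate}-distortion-perception theory \cite{BM19,CK26} studies lossy compression in which the reconstruction must resemble the source in distribution as well as in value. The resulting tradeoff depends on how much randomness the encoder and the decoder share \cite{SLY15,Wagner22}. For a Gaussian source with squared error distortion and Wasserstein-2 perception loss, it is known in closed form if the reconstruction symbols may be dependent \cite{QCYX25}. If they must be i.i.d., a single-letter formula is available, but in general it has only been bounded \cite{XLCZ24,XLCYZ24}.

Xie, Li, Chen, Yu, and Zhang \cite[Theorem 11]{XLCYZ24} proved that, with finite common randomness and no perception constraint, the lower bound is loose at all positive finite rates and the upper bound is loose at low rates. To our knowledge, theirs is the only proof in the literature. For the lower bound, they take a sequence of nearly optimal test channels and extract a weak limit by tightness and Prokhorov's theorem. They then use the lower semicontinuity of mutual information twice, first to identify the limit as Gaussian and then to reach a contradiction. This gives no estimate of the gap, and they remark that none is known even without common randomness. For the upper bound, they import the low-rate expansion of entropy-constrained scalar quantization due to Marco and Neuhoff \cite{MN06}.

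We shall prove both statements by direct inequalities, with no passage to a limit and no result from quantization theory. Beyond the basic properties of information measures, only Pinsker's inequality and the Donsker--Varadhan inequality are used. The proof makes the gap above the lower bound and the low-rate threshold explicit, and a short additional argument removes the threshold altogether. The other results of \cite{XLCYZ24}, such as its transportation inequality and its improved Wasserstein-2 bound, are neither used nor reproved.

Several ideas come from earlier work. Splitting the distortion at the conditional mean, and converting excess distortion into a Kullback-Leibler divergence, are also the first steps in \cite{XLCYZ24}. The plan of deconvolving Gaussian noise in order to force a mutual information to be large is due to Calmon, Polyanskiy, and Wu \cite{CPW18}, who obtained a doubly exponential gap to the Gaussian channel capacity by way of the Kolmogorov--Smirnov distance. We bypass that distance by averaging the modulus of a characteristic function, as in Esseen's concentration inequality \cite{Esseen66}. The low-rate efficiency of binary quantizers with a remote threshold is known from \cite{MN06}, and such quantizers serve as a numerical example in \cite{XLCYZ24}.

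Section \ref{sec:def} states the theorem. Its two halves are treated in Sections \ref{sec:lower} and \ref{sec:upper}, and Section \ref{sec:conclusion} offers closing remarks. Appendices \ref{app:lower} and \ref{app:upper} form the complete proof; the remaining appendices concern extensions.

We write $H(\cdot)$, $h(\cdot)$, $I(\cdot;\cdot)$, and $\phi_{KL}(\cdot\|\cdot)$ for entropy, differential entropy, mutual information, and Kullback-Leibler divergence, all in nats. The law of $X$ is $p_X$, the indicator of an event is $1\{\cdot\}$, and $a\wedge b:=\min\{a,b\}$.

\section{Problem Definition and Existing Results}\label{sec:def}

Let $R$ be the compression rate, $R_c$ the common randomness rate, and $P$ the tolerated perception loss. The perception measure $\phi(p_X,p_{\hat X})$ is either $\phi_{KL}(p_{\hat X}\|p_X)$ or $W_2^2(p_X,p_{\hat X})$, the least mean squared difference over all couplings of the two laws.

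\begin{definition}
For $p_X=\mathcal{N}(\mu_X,\sigma_X^2)$, let
\begin{align}
D(R,R_c,P|\phi)&:=\inf_{p_{U\hat X|X}}\E[(X-\hat X)^2]\label{eq:def}\\
\mbox{subject to}&\quad X\leftrightarrow U\leftrightarrow\hat X,\qquad I(X;U)\le R,\qquad I(\hat X;U)\le R+R_c,\label{eq:constraints}\\
&\quad\phi(p_X,p_{\hat X})\le P.\label{eq:perception}
\end{align}
Here $X\leftrightarrow U\leftrightarrow\hat X$ denotes a Markov chain, and $U$ takes values in any standard Borel space.\footnote{Every such space embeds measurably in $\mathbb{R}$, so requiring $U$ to be real would change nothing.} When $P=\infty$, the constraint (\ref{eq:perception}) is void, and we write $D(R,R_c,\infty)$.
\end{definition}

By the coding theorem of \cite[Theorem 1]{SLY15} and \cite[Theorem 1]{XLCZ24}, the quantity (\ref{eq:def}) is the infimum of the distortions achievable by block codes with parameters $(R,R_c,P)$ and i.i.d. reconstruction. As in \cite{XLCYZ24}, the analysis starts from this formula. As $P\to\infty$, the lower and upper bounds of \cite{XLCZ24,XLCYZ24} tend, for both perception measures, to their values at $P=\infty$:
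\begin{align}
\underline D(R,R_c,\infty)&:=\sigma_X^2e^{-2R},\\
\overline D(R,R_c,\infty)&:=\sigma_X^2\big(1-(1-e^{-2R})(1-e^{-2(R+R_c)})\big).
\end{align}
The first is Shannon's distortion-rate function, and the second is attained by a jointly Gaussian $(X,U,\hat X)$. Our goal is the following result \cite[Theorem 11]{XLCYZ24}.

\begin{theorem}\label{thm:main}
Let $p_X=\mathcal{N}(\mu_X,\sigma_X^2)$ and $R_c\in[0,\infty)$. Then
\begin{align}
D(R,R_c,\infty)>\underline D(R,R_c,\infty)\quad\mbox{for all }R\in(0,\infty),\label{eq:mainlower}
\end{align}
and there exists $\chi(R_c)>0$ such that
\begin{align}
D(R,R_c,\infty)<\overline D(R,R_c,\infty)\quad\mbox{for all }R\in(0,\chi(R_c)).\label{eq:mainupper}
\end{align}
\end{theorem}

Applying $x\mapsto(x-\mu_X)/\sigma_X$ to both $X$ and $\hat X$ preserves (\ref{eq:constraints}) and divides the distortion by $\sigma_X^2$. All proofs concerning $P=\infty$ are therefore written for $p_X=\mathcal{N}(0,1)$.

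We recall two textbook facts (see, e.g., \cite{PW25}). Pinsker's inequality says that probability densities $p$ and $q$ satisfy
\begin{align}
\int|p(x)-q(x)|\,\mathrm{d}x\le\sqrt{2\phi_{KL}(p\|q)}.\label{eq:pinsker}
\end{align}
The Donsker--Varadhan inequality, a consequence of Jensen's inequality, says that for any measurable $f\le0$ with $f(S,Y)$ integrable,
\begin{align}
I(S;Y)\ge\E[f(S,Y)]-\log\int\E[e^{f(S,y)}]\,p_Y(\mathrm{d}y).\label{eq:dv}
\end{align}

\section{An Explicit Lower Bound}\label{sec:lower}

We obtain (\ref{eq:mainlower}) in the following quantitative form.

\begin{theorem}\label{thm:lower}
For $p_X=\mathcal{N}(\mu_X,\sigma_X^2)$, $R\in(0,\infty)$, and $R_c\in[0,\infty)$,
\begin{align}
D(R,R_c,\infty)\ge\sigma_X^2e^{-2R}(1+\lambda^{-\lambda}),\qquad\mbox{where}\quad\lambda:=\frac{9e^{2(R+R_c)}}{1-e^{-2R}}.
\end{align}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix \ref{app:lower}.
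\end{IEEEproof}

The reason for the gap is as follows. If the distortion is close to Shannon's bound, then $S:=\E[X|U]$ is close to $\hat X$, and $X$ is distributed almost like $S$ plus independent Gaussian noise. The latter property determines the characteristic function of $S$ up to a small error on a long interval, so $S$ cannot concentrate near any point. But $\hat X$ can track such a variable closely only if $I(S;\hat X)$ is large, and this information is at most $R+R_c$.

Theorem \ref{thm:lower} supplies the explicit improvement noted as missing in \cite[Section V]{XLCYZ24}. The constants were chosen to keep the proof short, and the resulting gap is numerically very small.

\section{Connection with Binary Quantization}\label{sec:upper}

For a standard Gaussian $Z$ and $\theta\ge0$, let
\begin{align}
r(\theta):=H(1\{Z>\theta\}).
\end{align}
This function is continuous and decreases strictly from $\log2$ to $0$. A single binary quantizer with threshold $\theta$ is enough to establish (\ref{eq:mainupper}).

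\begin{theorem}\label{thm:upper}
For $p_X=\mathcal{N}(\mu_X,\sigma_X^2)$ and $R_c\in[0,\infty)$, inequality (\ref{eq:mainupper}) holds with $\chi(R_c)=r(24e^{2R_c})$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix \ref{app:upper}.
\end{IEEEproof}

Theorems \ref{thm:lower} and \ref{thm:upper} together give Theorem \ref{thm:main}. The remainder of this section goes beyond it.

For large $\theta$, the quantizer spends a small rate $r$ and lowers the logarithm of the distortion by almost $2r$. The jointly Gaussian scheme makes strictly poorer use of its last $r$ nats, whatever its total rate. It therefore pays to run the quantizer first and apply the Gaussian scheme to the residual.

\begin{theorem}\label{thm:allrates}
For $p_X=\mathcal{N}(\mu_X,\sigma_X^2)$ and $R_c\in[0,\infty)$, inequality (\ref{eq:mainupper}) holds with $\chi(R_c)=\infty$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix \ref{app:allrates}.
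\end{IEEEproof}

This two-stage construction has finite perception loss, so the conclusions carry over to large finite $P$ without a continuity theorem for $P\mapsto D(R,R_c,P|\phi)$.

\begin{corollary}\label{cor:finiteP}
For $p_X=\mathcal{N}(\mu_X,\sigma_X^2)$, $R\in(0,\infty)$, $R_c\in[0,\infty)$, and either perception measure, there exist $\Delta>0$ and $P_0<\infty$ such that, for all $P\ge P_0$,
\begin{align}
\underline D(R,R_c,\infty)+\Delta\le D(R,R_c,P|\phi)\le\overline D(R,R_c,\infty)-\Delta.
\end{align}
\end{corollary}
\begin{IEEEproof}
The proof is in Appendix \ref{app:finiteP}.
\end{IEEEproof}

Consequently, any bound that tends to $\underline D(R,R_c,\infty)$ or to $\overline D(R,R_c,\infty)$ as $P\to\infty$ is loose for all sufficiently large $P$. This includes the bounds of \cite{XLCZ24,XLCYZ24}.

\section{Conclusion}\label{sec:conclusion}

We have reduced the nontightness theorem of \cite{XLCYZ24} to one bound on a characteristic function and one bound on a Gaussian tail. The same estimates give an explicit gap above Shannon's distortion-rate function and show that jointly Gaussian test channels are suboptimal at all positive finite rates when $R_c<\infty$ and $P=\infty$. They do not determine $D(R,R_c,\infty)$, whose exact value remains open even for $R_c=0$.

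\appendices

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Put $d:=e^{-2R}\in(0,1)$. Take any $p_{U\hat X|X}$ that satisfies (\ref{eq:constraints}) and has finite distortion, and write this distortion as $d+\epsilon$. We shall show that $\epsilon>d\lambda^{-\lambda}$.

Let $S:=\E[X|U]$. By data processing, $I(X;S)\le R$ and $I(S;\hat X)\le R+R_c$. The Markov chain gives $S=\E[X|U,\hat X]$, so
\begin{align}
d+\epsilon=\E[(X-S)^2]+\E[(S-\hat X)^2].\label{eq:split}
\end{align}
Let $N\sim\mathcal{N}(0,d)$ be independent of $S$. Since $h(X|S)\ge h(X)-R=\frac12\log(2\pi ed)$,
\begin{align}
\phi_{KL}(p_X\|p_{S+N})&\le\phi_{KL}(p_{S,X}\|p_{S,S+N})\nonumber\\
&=-h(X|S)+\frac12\log(2\pi d)+\frac{\E[(X-S)^2]}{2d}\le\frac{\E[(X-S)^2]-d}{2d}.\label{eq:kl}
\end{align}
Combining (\ref{eq:split}) and (\ref{eq:kl}) yields
\begin{align}
2d\,\phi_{KL}(p_X\|p_{S+N})+\E[(S-\hat X)^2]\le\epsilon,\label{eq:budget}
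\end{align}
where both terms on the left are nonnegative.

Let $\psi(t):=\E[e^{itS}]$. By (\ref{eq:pinsker}) and (\ref{eq:budget}), the characteristic functions $e^{-t^2/2}$ of $X$ and $\psi(t)e^{-dt^2/2}$ of $S+N$ differ by at most $\sqrt{\epsilon/d}$. Moreover, $|\psi|\le1$, and $z\wedge1\le z^{1/\lambda}$ for $z\ge0$ because $\lambda\ge1$. Hence
\begin{align}
|\psi(t)|\le e^{-(1-d)t^2/2}+\Big(\sqrt{\epsilon/d}\,e^{dt^2/2}\wedge1\Big)\le e^{-(1-d)t^2/2}+(\epsilon/d)^{1/(2\lambda)}e^{dt^2/(2\lambda)}.
\end{align}
Let $T\sim\mathcal{N}(0,\lambda)$ be independent of $S$, and recall that $\E[e^{cT^2/2}]=(1-c\lambda)^{-1/2}$ for $c<1/\lambda$. For every $y\in\mathbb{R}$,
\begin{align}
\E[e^{-\lambda(S-y)^2/2}]=\E[e^{iT(S-y)}]\le\E[|\psi(T)|]\le\frac{1}{\sqrt{(1-d)\lambda}}+\frac{(\epsilon/d)^{1/(2\lambda)}}{\sqrt{1-d}}=:M.
\end{align}

Now apply (\ref{eq:dv}) with $Y=\hat X$ and $f(s,y)=-\lambda(s-y)^2/2$. In view of (\ref{eq:budget}),
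\begin{align}
R+R_c\ge I(S;\hat X)\ge-\frac{\lambda\epsilon}{2}-\log M.
\end{align}
Since $\sqrt{(1-d)\lambda}=3e^{R+R_c}$, this reads
\begin{align}
3e^{-\lambda\epsilon/2}\le1+\sqrt\lambda\,(\epsilon/d)^{1/(2\lambda)}.
\end{align}
If $\epsilon\le d\lambda^{-\lambda}$, the right side is at most $2$, whereas the left side exceeds $2$ because $\lambda\ge9$ gives $\lambda\epsilon\le\lambda^{1-\lambda}\le1/9$. Therefore $\epsilon>d\lambda^{-\lambda}$, which proves Theorem \ref{thm:lower}.

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

\begin{lemma}\label{lem:binary}
For $X\sim\mathcal{N}(0,1)$ and $\theta>0$, the quantizer output $B:=\theta\,1\{X>\theta\}$ satisfies
\begin{align}
\E[(X-B)^2]\le1-2r(\theta)\Big(1-\frac6\theta\Big).
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $q:=\mathbb{P}\{X>\theta\}$. Integrating the Gaussian density over $[\theta,\theta+1]$ gives $q\ge e^{-(\theta+1)^2/2}/\sqrt{2\pi}$. As $-(1-q)\log(1-q)\le q$, it follows that
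\begin{align}
2r(\theta)\le2q(1-\log q)\le q\big(2+\log(2\pi)+(\theta+1)^2\big)\le q(\theta+3)^2.
\end{align}
Hence
\begin{align}
1-\E[(X-B)^2]=\E[\theta(2X-\theta)1\{X>\theta\}]\ge\theta^2q\ge\frac{2r(\theta)}{(1+3/\theta)^2}\ge2r(\theta)\Big(1-\frac6\theta\Big),
\end{align}
as claimed.
\end{IEEEproof}

Every $R\in(0,r(24e^{2R_c}))$ equals $r(\theta)$ for some $\theta>24e^{2R_c}$. Since $R<\log2$, we have $6/\theta<e^{-2R_c}/4<e^{-2(R+R_c)}$. The choice $U=\hat X=B$ satisfies (\ref{eq:constraints}), both mutual informations being $H(B)=R$. By Lemma \ref{lem:binary} and $2R\ge1-e^{-2R}$,
\begin{align}
D(R,R_c,\infty)\le1-2R\Big(1-\frac6\theta\Big)<1-2R(1-e^{-2(R+R_c)})\le\overline D(R,R_c,\infty).
\end{align}
This proves Theorem \ref{thm:upper}, and with it Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:allrates}}\label{app:allrates}

We use the classical observation that a Gaussian test channel performs at least as well on any input with the same second moment as on a Gaussian input \cite{Berger71}; the required calculation is included below.

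Fix $R\in(0,\infty)$. Put $d:=e^{-2R}$, $d':=e^{-2(R+R_c)}$, and $\overline D:=\overline D(R,R_c,\infty)=d+d'-dd'\le1$. Choose $\theta>6/(dd')$ so large that $r:=r(\theta)<R$. With $B$ as in Lemma \ref{lem:binary}, set
\begin{align}
\delta:=\E[(X-B)^2],\qquad a:=1-de^{2r},\qquad b:=1-d'e^{2r},
\end{align}
so that $\delta>0$ and $a,b\in(0,1)$. Let $Z_1$ and $Z_2$ be standard Gaussian, independent of each other and of $X$. Each of the variables
\begin{align}
W:=\frac{X-B}{\sqrt\delta},\qquad V:=\sqrt a\,W+\sqrt{1-a}\,Z_1,\qquad\hat V:=\sqrt b\,V+\sqrt{1-b}\,Z_2
\end{align}
has second moment one, and $\E[W\hat V]=\sqrt{ab}$. Define
\begin{align}
U:=(B,V),\qquad\hat X:=B+\sqrt{\delta ab}\,\hat V.\label{eq:twostage}
\end{align}
Then $X\leftrightarrow U\leftrightarrow\hat X$ holds because $\hat X$ is a function of $(U,Z_2)$. Since $h(V|B)$ and $h(\hat V|B)$ are at most $\frac12\log(2\pi e)$,
\begin{align}
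I(X;U)&=H(B)+h(V|B)-h(V|X)\le r-\tfrac12\log(1-a)=R,\\
I(\hat X;U)&\le I(B,\hat V;U)=H(B)+h(\hat V|B)-h(\hat V|U)\le r-\tfrac12\log(1-b)=R+R_c.
\end{align}
Thus (\ref{eq:constraints}) is satisfied, and the distortion is $\delta\,\E[(W-\sqrt{ab}\,\hat V)^2]=\delta(1-ab)$. Lemma \ref{lem:binary} gives $\delta\le e^{-2r(1-6/\theta)}$, while
\begin{align}
1-ab=e^{2r}\big(\overline D-dd'(e^{2r}-1)\big)\le e^{2r}\,\overline D\,(1-2rdd')\le\overline D\,e^{2r(1-dd')}.
\end{align}
Multiplying the two bounds, we obtain
\begin{align}
D(R,R_c,\infty)\le\E[(X-\hat X)^2]\le\overline D\,e^{2r(6/\theta-dd')}<\overline D.\label{eq:strict}
\end{align}

\section{Proof of Corollary \ref{cor:finiteP}}\label{app:finiteP}

Take $\hat X$ from (\ref{eq:twostage}), transformed back to the original mean and scale, and let $P_0:=\phi(p_X,p_{\hat X})$. For $\phi=W_2^2$, we have $P_0\le\E[(X-\hat X)^2]<\infty$. For $\phi=\phi_{KL}$, note that given $U$, the variable $\hat X$ is Gaussian with a fixed variance $s^2>0$ and a square-integrable mean $m(U)$. By convexity,
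\begin{align}
P_0\le\E\big[\phi_{KL}\big(\mathcal{N}(m(U),s^2)\,\|\,p_X\big)\big]<\infty.
\end{align}
For $P\ge P_0$, this $\hat X$ satisfies (\ref{eq:perception}), and so
\begin{align}
D(R,R_c,\infty)\le D(R,R_c,P|\phi)\le\E[(X-\hat X)^2].
\end{align}
The outer terms do not depend on $P$. By Theorem \ref{thm:lower} and (\ref{eq:strict}), both lie strictly between $\underline D(R,R_c,\infty)$ and $\overline D(R,R_c,\infty)$, which gives the required $\Delta$.

\begin{thebibliography}{99}

\bibitem{BM19}
Y.~Blau and T.~Michaeli, ``Rethinking lossy compression: The rate-distortion-perception tradeoff,'' in \emph{Proc. Int. Conf. Mach. Learn.}, 2019, pp.~675--685.

\bibitem{CK26}
J.~Chen and A.~Khisti, ``An overview of rate-distortion-perception theory,'' arXiv:2609.15580, 2026.

\bibitem{SLY15}
N.~Saldi, T.~Linder, and S.~Y\"uksel, ``Output constrained lossy source coding with limited common randomness,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, pp.~4984--4998, 2015.

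\bibitem{Wagner22}
A.~B.~Wagner, ``The rate-distortion-perception tradeoff: The role of common randomness,'' arXiv:2202.04147, 2022.

\bibitem{QCYX25}
X.~Qu, J.~Chen, L.~Yu, and X.~Xu, ``Rate-distortion-perception theory for the quadratic Wasserstein space,'' arXiv:2504.17236, 2025.

\bibitem{XLCZ24}
L.~Xie, L.~Li, J.~Chen, and Z.~Zhang, ``Output-constrained lossy source coding with application to rate-distortion-perception theory,'' arXiv:2403.14849, 2024.

\bibitem{XLCYZ24}
L.~Xie, L.~Li, J.~Chen, L.~Yu, and Z.~Zhang, ``Gaussian rate-distortion-perception coding and entropy-constrained scalar quantization,'' arXiv:2409.02388, 2024.

\bibitem{MN06}
D.~Marco and D.~L.~Neuhoff, ``Low-resolution scalar quantization for Gaussian sources and squared error,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, pp.~1689--1697, 2006.

\bibitem{CPW18}
F.~P.~Calmon, Y.~Polyanskiy, and Y.~Wu, ``Strong data processing inequalities for input constrained additive noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, pp.~1879--1892, 2018.

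\bibitem{Esseen66}
C.~G.~Esseen, ``On the Kolmogorov-Rogozin inequality for the concentration function,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~5, pp.~210--216, 1966.

\bibitem{PW25}
Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

\bibitem{Berger71}
T.~Berger, \emph{Rate Distortion Theory: A Mathematical Basis for Data Compression}. Prentice-Hall, 1971.

\end{thebibliography}

\end{document}
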